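\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QA}{\mathcal{QA}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\HFm}{\mathrm{HF}^-}
\newcommand{\CFm}{\mathrm{CF}^-}
\newcommand{\HFa}{\widehat{\mathrm{HF}}}
\newcommand{\CFK}{\mathrm{CFK}^{\infty}}
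\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title[Concordance modulo algebraic and quasi-alternating knots]{Summands of the concordance group modulo algebraic and quasi-alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the covering involution on the double branched cover of an algebraic knot is locally trivial in Heegaard Floer homology, and we define concordance homomorphisms from the higher cyclic branched covers. As an application, the smooth concordance group modulo algebraic and quasi-alternating knots has a direct summand $\Z^\infty\oplus(\Z/2\Z)^\infty$ generated by topologically slice knots. The same holds modulo all fibered and all thin knots.
\end{abstract}
\maketitle

\section{Introduction}

Branched covers are a rich source of information about the smooth concordance group $\cC$. They are especially useful in showing that a knot is not concordant to any combination of knots from a family whose covers are well understood. Let $\QA$ and $\cT$ be the subgroups of $\cC$ generated by quasi-alternating knots and by torus knots. Friedl, Livingston and Zentner \cite{FLZ} found a subgroup $\Z^\infty\subset\cC/\QA$ represented by topologically slice knots. Their tool, the Upsilon function, is far from trivial on torus knots, so dividing also by $\cT$ requires a different invariant.

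Such an invariant was introduced by Alfieri, Kang and Stipsicz \cite{AKS}. The covering involution $\tau$ of the double branched cover $\Sigma(K)$ acts on the Heegaard Floer complex $\CFm(\Sigma(K),\s_0)$ of the spin structure, and the local equivalence class $h(K)$ of this action is a concordance invariant. They proved that $h$ vanishes on $\cT+\QA$, and that the pretzel knots
\[
P_i=P(-2i-1,\,4i+1,\,4i+3),\qquad i\geq 1,
\]
are linearly independent in $\cC/(\cT+\QA)$ \cite[Theorem~1.7]{AKS}. These knots have Alexander polynomial one, and so are topologically slice \cite{FQ}. In this paper we strengthen that theorem in three ways. We divide by a larger subgroup, we obtain a direct summand, and we find torsion.

The vanishing for torus knots rests on the fact that their double branched covers bound plumbings with at most one bad vertex. Torus knots are the simplest \emph{algebraic knots}, the links of irreducible plane curve singularities, and for a general algebraic knot there is no such bound. Our substitute is the following property of an arbitrary negative definite plumbing $X_\Gamma$ of spheres along a forest $\Gamma$, with boundary $Y_\Gamma$. (Gradings are normalized so that $\HFm(S^3)$ is generated in degree $0$.)

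\begin{thm}\label{thm:plumbing}
For every spin$^c$ structure $\s$, the module $\HFm(Y_\Gamma,\s)$ vanishes in all degrees greater than $d(Y_\Gamma,\s)$. Moreover, $d(Y_\Gamma,\s)$ is the maximum of $(c_1(\ft)^2+|\Gamma|)/4$ over the spin$^c$ structures $\ft$ on $X_\Gamma$ extending $\s$.
\end{thm}

For almost-rational graphs this is due to Ozsv\'ath--Szab\'o and N\'emethi \cite{OSplumbed,Nem}. In general we rely on Zemke's identification of lattice homology with Heegaard Floer homology \cite{Zem}. The formula for $d$ is the one predicted by lattice homology (compare \cite{BLZ,Khan}), and we include a short derivation of it. The first assertion is the input that allows us to control an involution without computing it.

\begin{thm}\label{thm:vanishing}
If $K$ is an algebraic knot, then $h(K)=0$. In particular, the reduced connected Floer homology of $K$, in the sense of \cite{AKS}, vanishes.
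\end{thm}

Let $\cA\supset\cT$ be the subgroup generated by algebraic knots. Our main result is the following.

\begin{thm}\label{thm:main}
There are topologically slice knots $L_1,L_2,\dots$ of order two in $\cC$ such that the knots $P_i$ and $L_j$ form a basis of a direct summand
\[
\Z^\infty\oplus(\Z/2\Z)^\infty\subset\cC/(\cA+\QA).
\]
\end{thm}

The free part is split off by composing $h$ with the homomorphisms of Dai, Hom, Stoffregen and Truong \cite{DHST}. These cannot detect torsion, so for the $L_j$ we construct new homomorphisms from the $2^k$-fold branched covers. The new homomorphisms vanish on a much larger subgroup. Recall that a knot is \emph{thin} if its knot Floer homology lies on one diagonal. Quasi-alternating knots are thin \cite{MO}, while algebraic knots, and more generally $L$-space knots, are fibered.

\begin{thm}\label{thm:fibered}
Let $\mathcal N\subset\cC$ be the subgroup generated by all fibered knots and all thin knots. There are topologically slice knots $K_1,K_2,\dots$ such that the $K_i$ and the $L_j$ form a basis of a direct summand $\Z^\infty\oplus(\Z/2\Z)^\infty\subset\cC/\mathcal N$.
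\end{thm}

The proof uses a factor of the Alexander polynomial with a negative real root, an idea taken from \cite{FLZ}. It also combines $L^2$-signatures with correction terms of infinitely many branched covers, following Cha and Kim \cite{CK,Cha}, who build on \cite{CHH}. The closest earlier result is Cha's \cite[Theorem~B]{Cha}. It gives topologically slice knots that are independent modulo all knots with Alexander polynomial prime to $(m+1)t-m$. Those polynomials do occur for alternating knots, and that theorem gives neither summands nor torsion. Our torsion classes come from infecting an amphichiral knot symmetrically, as in the work of Hedden, Kim and Livingston \cite{HKL}.

Two natural strengthenings are not proved here. We do not know whether the $P_i$ themselves stay independent when $\cA$ is enlarged to contain all $L$-space knots; Theorem~\ref{thm:vanishing} is false for the $L$-space knot $P(-2,3,7)$ by \cite[Section~6]{AKS}. Our $L_j$ also have nontrivial Alexander polynomial, and our method cannot avoid this.

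The paper is organized as follows. Section~\ref{sec:vanishing} contains the proofs of Theorems~\ref{thm:plumbing} and~\ref{thm:vanishing}. The new homomorphisms are defined in Section~\ref{sec:invariants}, and the estimates needed to evaluate them are given in Section~\ref{sec:estimates}. In Section~\ref{sec:independence} we construct the knots and prove Theorems~\ref{thm:main} and~\ref{thm:fibered}.

\section{Vanishing results}\label{sec:vanishing}

\subsection{The local class of the covering involution}
Let $\F=\Z/2\Z$. An \emph{$\iota$-complex} is a finitely generated free graded $\F[U]$-complex $C$ with $U^{-1}H_*(C)\cong\F[U,U^{-1}]$, equipped with a grading preserving homotopy involution. We always shift gradings so that the top non-torsion class has degree $0$. A \emph{local map} is a grading preserving chain map which commutes with the involutions up to homotopy and is an isomorphism on $U^{-1}H_*$. Two $\iota$-complexes are locally equivalent if there are local maps in both directions, and the classes form a group $\mathfrak I$ under tensor product \cite{HMZ}. We use the following facts.
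\begin{enumerate}
\item[(H1)] The class $h(K)$ of $(\CFm(\Sigma(K),\s_0),\tau_\#)$ defines a homomorphism $h\colon\cC\to\mathfrak I$, which vanishes on $\QA$ \cite[Sections~3 and~4]{AKS}.
\item[(H2)] If $\tau$ extends to an involution, with fixed points, of a four-manifold $X$ with boundary $\Sigma(K)$, then $\tau_*F_{X,\ft}(1)=F_{X,\tau_*\ft}(1)$ in $\HFm(\Sigma(K))$ \cite[Lemma~3.6]{AKS}.
\item[(H3)] There are homomorphisms $\phi_j\colon\mathfrak I\to\Z$ ($j\geq1$), almost all of which vanish on any given class, with $\phi_j(h(P_i))=\pm\delta_{ij}$.
\end{enumerate}
For (H3), note that $\Sigma(P_i)=\pm\Sigma(2i+1,4i+1,4i+3)$. By \cite[Theorem~5.3]{AKS} and \cite{DM}, the class $h(P_i)$ is the involutive Floer class of this manifold, on which the $\phi_j$ are evaluated in \cite[proof of Theorem~1.1]{DHST}.

\begin{lem}\label{lem:criterion}
Let $(C,\tau)$ be an $\iota$-complex such that $H_*(C)$ vanishes in positive degrees and contains a $\tau$-invariant non-torsion class of degree $0$. Then $(C,\tau)$ is locally trivial.
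\end{lem}

\begin{proof}
A cycle representing the invariant class gives a local map $\F[U]\to C$. For the other direction, we may assume that $C$ has a basis $x,y_j,z_j$ with $\partial x=0$, $\gr(x)=0$ and $\partial z_j=U^{k_j}y_j$, where $k_j\ge1$. By hypothesis $\gr(y_j)\leq0$.

Let $\pi\colon C\to\F[U]$ be the projection to the span of $x$, and let $\varphi\colon C\to\F[U]$ be any grading preserving chain map which is an isomorphism on $U^{-1}H_*$. Then $\varphi(x)=1$ and $\varphi(y_j)=0$. If $\varphi(z_j)=U^m$, then $\gr(y_j)=2(k_j-m)-1$, so $m\geq k_j$, and the homotopy $y_j\mapsto U^{m-k_j}$ removes this term. Hence $\varphi\simeq\pi$. Taking $\varphi=\pi\tau$ shows that $\pi$ is a local map.
\end{proof}

\subsection{Lattice homology}
Let $\Gamma$ be a negative definite weighted forest. A \emph{weight function} on $\Z^\Gamma=H_2(X_\Gamma)$ is a function of the form
\[
w(x)=-\tfrac12\big(k(x)+x\cdot x\big)+c,
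\]
with $k$ characteristic and $c\in\Z$. It is proper and bounded below, and its only mixed terms are $-x_ux_v$, one for each edge $uv$. For a cube $Q$ of the standard cubical decomposition of $\R^\Gamma$, let $w(Q)$ be the maximum of $w$ on its vertices. The lattice complex $\mathbb{CF}$ is freely generated over $\F[U]$ by the cubes, with
\[
\partial Q=\sum_F U^{w(Q)-w(F)}F,\qquad \gr(Q)=\dim Q-2w(Q),
\]
where $F$ runs over the faces of codimension one. Zemke \cite{Zem} proved that $H_*(\mathbb{CF})\cong\HFm(Y_\Gamma,[k])$ as relatively graded modules. (Forests reduce to trees by the K\"unneth formula. Completing in $U$ does not affect the graded pieces.)

We estimate this homology with a version of knot lattice homology \cite{OSS}. Choose a root in each component of $\Gamma$, and let $w'=w-\sum_r x_r+c'$, where the sum is over the roots and $c'\in\Z$. Let $G(m,m')$ be the finite complex over $\F$ spanned by the cubes with $w(Q)=m$ and $w'(Q)=m'$. It is graded by dimension, and the differential of a cube is the sum of its codimension one faces with the same two weights.

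\begin{lem}\label{lem:lattice}
If $H_q(G(m,m'))\neq0$, then $m\geq\min w+q$ and $m'\geq\min w'+q$.
\end{lem}

\begin{proof}
We use induction on $|\Gamma|$, the empty forest being trivial. If $\Gamma$ is disconnected, then $w$ and $w'$ are sums over the components, and the claim follows from the K\"unneth formula. So let $\Gamma$ be connected with root $r$, and assume $c'=0$.

Let $w_u$ be the restriction of $w$ to $\{x_r=u\}$, a weight function for $\Gamma-r$. Root this forest at the neighbours of $r$. Then $w_{u+1}$ is obtained from $w_u$ by subtracting the root coordinates and adding a constant. So the lemma holds for the complexes $G_u(\cdot,\cdot)$ of the pair $(w_u,w_{u+1})$.

Put $u=m-m'$. Let $B$ be the complex spanned by the cubes $Q$ of $\R^{\Gamma-r}$ with $w_u(Q)=m$, and consider the subcomplexes
\[
B^+=\langle Q\in B \mid w_{u+1}(Q)\leq m\rangle,\qquad B^-=\langle Q\in B \mid w_{u-1}(Q)<m\rangle .
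\]
The cube $[v,v+1]\times Q$ has weights $(w_v(Q),\,w_v(Q)-v)$ if $w_{v+1}(Q)\leq w_v(Q)$. Otherwise it has weights $(w_{v+1}(Q),\,w_{v+1}(Q)-v-1)$. Hence $G(m,m')$ is spanned by $\{u\}\times B$, $[u,u+1]\times B^+$ and $[u-1,u]\times B^-$, and it is the mapping cone of $B^-\oplus B^+\to B$.

Suppose that its homology is nonzero in degree $q$. Then $H_q(B/B^+)\neq0$ or $H_{q-1}(B^-)\neq0$. The complex $B/B^+$ is filtered with quotients $G_u(m,\beta)$, so in the first case $m\geq\min w_u+q$. The complex $B^-$ is filtered with quotients $G_{u-1}(\alpha,m)$ where $\alpha<m$, so in the second case $m-1\geq\min w_{u-1}+q-1$. In both cases $m\geq\min w+q$.

Likewise $H_q(B/B^-)\neq0$ or $H_{q-1}(B^+)\neq0$. In the first case the quotients $G_{u-1}(\alpha,m)$ give $m\geq\min w_u+q$. In the second case the quotients $G_u(m,\beta)$ with $\beta\le m$ give $m\geq\min w_{u+1}+q-1$. Since $\min w_v\geq\min w'+v$ for all $v$, both cases yield $m'=m-u\geq\min w'+q$.
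\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plumbing}]
The complex $\mathbb{CF}/U$ is filtered with quotients $G(m,m')$. By Lemma~\ref{lem:lattice} its homology lies in degrees $q-2m\leq-2\min w$. A nonzero class of top degree in $H_*(\mathbb{CF})$ is not divisible by $U$, so it survives in $H_*(\mathbb{CF}/U)$. Thus $H_*(\mathbb{CF})$ satisfies the same bound. The bound is attained by the non-torsion class of a point minimizing $w$. With Zemke's theorem this proves the first assertion. It follows that $d(Y_\Gamma,\s)$ is also the top degree of $\HFa(Y_\Gamma,\s)$.

Write $d_\Gamma(\s)$ for the maximum in the statement. By \cite{OSabs} we have $d\geq d_\Gamma$ and $d\equiv d_\Gamma \pmod 2$. By \cite{OSplumbed} equality holds if there is no bad vertex, that is, no vertex $v$ with $v^2+\deg v>0$. We use induction on $|\Gamma|$, and then on $\sum_v\max(0,v^2+\deg v)$. Let $v$ be bad, and obtain $\Gamma'$ by lowering its weight by one. The surgery exact triangle contains
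\[
\HFa(Y_{\Gamma'})\xrightarrow{\ F_1\ }\HFa(Y_\Gamma)\xrightarrow{\ F_2\ }\HFa(Y_{\Gamma-v}).
\]
By induction, the outer groups lie in degrees at most $d_{\Gamma'}$ and $d_{\Gamma-v}$, in each spin$^c$ structure.

Let $x\in\HFa(Y_\Gamma,\s)$ be nonzero and homogeneous. The union of $X_{\Gamma'}$ with the cobordism of $F_1$ is the blow-up of $X_\Gamma$. So if $x\in\operatorname{Im}F_1$, then $\gr(x)\leq d_\Gamma(\s)$. Otherwise $F_{2,\ft}(x)\neq0$ for some $\ft$, with restriction $\s''$ to $Y_{\Gamma-v}$. The cobordism of $F_2$ is $X_\Gamma\setminus X_{\Gamma-v}$ with its orientation reversed, so
\[
\gr(x)+\frac{c_1(\ft)^2-5}{4}\leq d_{\Gamma-v}(\s'')\leq d_\Gamma(\s)+\frac{c_1(\ft)^2-1}{4}.
\]
Hence $d(Y_\Gamma,\s)\leq d_\Gamma(\s)+1$, and the congruence gives equality with $d_\Gamma(\s)$.
\end{proof}

\subsection{Algebraic knots}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $K$ be the link of $f(x,y)=0$. Then $\Sigma(K)$ is the link of the normal surface singularity $z^2=f(x,y)$, and $\tau$ is given by $z\mapsto-z$. Since the link is a rational homology sphere, the minimal good resolution is a negative definite plumbing $X_\Gamma$ of spheres along a tree. By uniqueness of this resolution, $\tau$ extends holomorphically to $X_\Gamma$. The extension permutes the exceptional curves, so it acts on $\Z^\Gamma$ by permuting coordinates.

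The canonical class $k$ is $\tau$-invariant, and so is the spin$^c$ structure it induces on $\Sigma(K)$. That structure is $\s_0$, since $\tau$ acts by $-1$ on the odd order group $H^2(\Sigma(K))$. Let $w$ be the weight function of $k$. The form of its mixed terms gives
\[
w(x\wedge y)+w(x\vee y)\leq w(x)+w(y),
\]
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. So if $x$ minimizes $w$, then so does the invariant vector $x_0=x\wedge\tau x$. (A symmetric minimizer is also the starting point for torus knots in \cite{AKS}.)

The spin$^c$ structure $\ft$ with $c_1(\ft)=k+2\,PD(x_0)$ is invariant. It maximizes $c_1^2$ among the extensions of $\s_0$, because $(k+2\,PD(x))^2+8w(x)$ is constant. The class $F_{X_\Gamma,\ft}(1)$ is non-torsion \cite{OSabs} and is $\tau$-invariant by (H2). By Theorem~\ref{thm:plumbing} it has degree $d(\Sigma(K),\s_0)$, and $\HFm(\Sigma(K),\s_0)$ vanishes above this degree. Lemma~\ref{lem:criterion} completes the proof.
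\end{proof}

\section{Concordance invariants from cyclic branched covers}\label{sec:invariants}

From now on $n$ runs through the powers of $2$, and
\[
\Lambda=\Z[t^{\pm1}],\qquad \lambda=2t^2+2t-3,\qquad \cO=\Lambda/(\lambda).
\]
The polynomial $\lambda$ is irreducible and prime to $\lambda(t^{-1})$. It satisfies $\lambda(1)=1$ and $\lambda(-1)=-3$, and its roots are $(-1\pm\sqrt7)/2$. A \emph{character} is a homomorphism to $\Q/\Z$, and a \emph{germ} is a sequence indexed by $n$, considered up to finitely many terms.

Let $\Omega_n=\Hom(\Lambda/(t^n-1),\Q/\Z)$. For a $\Lambda$-module $H$, the $\Lambda$-linear maps $H\to\Omega_n$ are the characters of $H/(t^n-1)H$. Let $\Omega$ consist of the germs $(\theta_n)$, with $\theta_n\in\Omega_n$, such that each prime divides the order of only finitely many $\theta_n$. This is a $\Q[t^{\pm1}]$-module. Since $\lambda$ is a nonsingular integer matrix on $\Lambda/(t^n-1)$, it acts surjectively on each $p$-primary part of $\Omega_n$, and hence on $\Omega$.

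In this section a \emph{module} is a finitely generated $\Q[t^{\pm1}]$-module annihilated by a power of $\lambda$. Put $A^*=\Hom_\Lambda(A,\Omega)$. The $\lambda$-primary part of $\Omega$ is divisible, so homomorphisms to $\Omega$ always extend from submodules. We write $S^\circ\subset A^*$ for the annihilator of a submodule $S\subset A$.

\subsection{A Witt group}
The following construction is in the spirit of Gilmer's Witt group of Casson--Gordon invariants \cite{Gil}.

\begin{defi}
A \emph{triple} $\sA=(A,g,f)$ consists of a module $A$, a real valued function $g$ on $A$, and a function $f$ on $A^*$ with values in the germs of rational numbers. We require
\[
g(0)=0,\qquad f(0)=0,\qquad g(cx)=g(x)\ \text{ for } c\in\Q\setminus\{0\},\qquad f(-\xi)=f(\xi).
\]
A \emph{metabolizer} is a submodule $P\subset A$ with $g|_P=0$ and $f|_{P^\circ}=0$. A triple is \emph{metabolic} if it has one.
\end{defi}

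Direct sums are formed by adding the functions, and $-\sA=(A,-g,-f)$. The diagonal is a metabolizer of $\sA\oplus-\sA$.

\begin{lem}\label{lem:cancel}
If $\sA\oplus\sB$ and $\sB$ are metabolic, then so is $\sA$.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be the metabolizers, and let $S$ be the set of $a\in A$ with $(a,b)\in P$ for some $b\in P'$. Clearly $g|_S=0$. Given $\xi\in S^\circ$, set $\beta(b+b')=-\xi(a)$ for $(a,b)\in P$ and $b'\in P'$. This is well defined, and we extend it to $\beta\in B^*$. Then $(\xi,\beta)\in P^\circ$ and $\beta\in P'^\circ$, so $f(\xi)=0$.
\end{proof}

Thus triples modulo the relation ``$\sA\oplus-\sB$ is metabolic'' form a group $\cW$, in which exactly the metabolic triples represent zero.

A \emph{reduction} of $\sA$ is a pair of submodules $N\subset S$ of $A$ such that $g|_S$ is invariant under translation by $N$, and $f|_{N^\circ}$ is invariant under translation by $S^\circ$. The functions then descend to $S/N$ and to $(S/N)^*=N^\circ/S^\circ$. The resulting triple has the same class as $\sA$, since the graph of $S\to S/N$ is a metabolizer of the difference.

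Call $\sA$ \emph{minimal} if its only reduction is $0\subset A$. Call it \emph{simple} if it is minimal, nonzero, and not a direct sum of two nonzero triples. A metabolizer $P$ gives the reduction $P\subset P$, so a nonzero minimal triple is not metabolic. Summands of minimal triples are minimal, and by induction on length the simple triples generate $\cW$.

\begin{lem}\label{lem:three}
Let $\sE$ be simple and let $P$ be a metabolizer of $\sE\oplus\sB\oplus\sC$. Put
\[
E_B=\{x\mid (x,b,0)\in P\text{ for some }b\},\qquad E_C=\{x\mid (x,0,c)\in P\text{ for some }c\}.
\]
Then one of $E_B$, $E_C$ is $0$ and the other is $E$.
\end{lem}

\begin{proof}
Evaluating the first function of the sum on $(x,b,0)$, on $(y,0,c)$ and on their sum gives
\begin{equation}\label{eq:g}
g(x+y)=g(x)+g(y)\qquad(x\in E_B,\ y\in E_C).
\end{equation}
If $\xi\in E_C^\circ$, then the rule $\beta(b)=-\xi(x)$ for $(x,b,c)\in P$ is well defined. After extending $\beta$ we get an element $(\xi,\beta,0)\in P^\circ$. Similarly, each $\zeta\in E_B^\circ$ occurs in some $(\zeta,0,\gamma)\in P^\circ$. Hence
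\begin{equation}\label{eq:f}
f(\xi+\zeta)=f(\xi)+f(\zeta)\qquad(\xi\in E_C^\circ,\ \zeta\in E_B^\circ).
\end{equation}

Let $N=E_B\cap E_C$ and $S=E_B+E_C$. On $N$ the function $g$ is additive and even, so it vanishes. Then \eqref{eq:g} shows that $g|_S$ is $N$-invariant. In the same way \eqref{eq:f} shows that $f$ is invariant under $S^\circ=E_B^\circ\cap E_C^\circ$ on $N^\circ=E_B^\circ+E_C^\circ$. By minimality $N=0$ and $S=E$. Now \eqref{eq:g} and \eqref{eq:f} say that $E=E_B\oplus E_C$ is a decomposition of triples, so one summand is zero.
\end{proof}

\begin{prop}\label{prop:witt}
The group $\cW$ is a direct sum of cyclic groups, one for each pair $\{\sE,-\sE\}$ of isomorphism classes of simple triples. The summand generated by $\sE$ is $\Z/2\Z$ if $\sE\cong-\sE$, and is $\Z$ otherwise.
\end{prop}

\begin{proof}
Let $P$ be a metabolizer of a sum $\sE_0\oplus\dots\oplus\sE_r$ of simple triples, so that $r\geq1$. It suffices to show that $\sE_i\cong-\sE_0$ for some $i\geq1$. For each $i\geq1$ apply Lemma~\ref{lem:three} with $\sE=\sE_0$, with $\sB=\sE_i$, and with $\sC$ the sum of the other terms.

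Suppose that $E_C=E_0$ for every $i$. Given $x\in E_0$, choose $p_i\in P$ with $0$-th coordinate $x$ and $i$-th coordinate $0$. Then
\[
0=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,g\Big(\sum_{i\in I}p_i\Big)=\sum_I(-1)^{|I|}g_0(|I|\,x)=-g_0(x).
\]
Here the contribution of $\sE_i$ cancels between $I$ and $I\cup\{i\}$. So $g_0=0$ and $\sE_0$ is metabolic, a contradiction.

Hence $E_B=E_0$ and $E_C=0$ for some $i$, and $P\cap(E_0\oplus E_i)$ projects onto $E_0$. Lemma~\ref{lem:three}, applied to $\sE_0$ and to $\sE_i$, shows that $P\cap E_0=P\cap E_i=0$. It also shows that the projection to $E_i$, being nonzero, is onto. So this intersection is the graph of an isomorphism $\varphi\colon E_0\to E_i$, and $g_i\varphi=-g_0$. Since $E_C=0$, every $\xi\in E_0^*$ occurs in some $(\xi,\beta,0)\in P^\circ$, and necessarily $\xi=-\beta\varphi$. Thus $f_i(\beta)=-f_0(\beta\varphi)$ for all $\beta$, as required.
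\end{proof}

\subsection{The triple of a knot}
Let $H(K)$ be the integral Alexander module of $K$, and let $A(K)$ be the $\lambda$-primary part of $H(K)\otimes\Q$. Write $M_K$ for the zero-surgery on $K$. Pairing with $x\in A(K)$ under the Blanchfield form $B\ell$ defines a homomorphism
\[
\varphi_x\colon\pi_1(M_K)\to\big(\Q(t)/\Q[t^{\pm1}]\big)\rtimes\Z,
\]
and hence a von Neumann invariant $\rho(K,x)\in\R$. We need two standard properties.
\begin{enumerate}
\item[(R1)] If $K$ is slice and $x$ dies in the rational Alexander module of the exterior of a slice disk, then $\rho(K,x)=0$ \cite[Theorems~4.4 and~4.6]{COT}.
\item[(R2)] The invariant $\rho$ is additive under connected sum. Infection by a knot $J$ along an unknot $\eta$ with $\lk(\eta,K)=0$ preserves $H(K)$ and $B\ell$. It adds $\rho_0(J)$, the average of the signature function of $J$, to $\rho(K,x)$ if $B\ell(\eta,x)\neq0$, and it adds $0$ otherwise \cite[Lemma~2.3]{CHL}.
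\end{enumerate}
Here \emph{infection} along a framed curve means replacing its neighbourhood by the exterior of $J$, with meridians and longitudes interchanged.

For a $\Z/2\Z$-homology sphere $Y$ and a character $\chi$ of $H_1(Y)$, let $d(Y,\chi)$ be the correction term of the spin structure twisted by the Bockstein of $\chi$. The $n$-fold branched cover $\Sigma_n(K)$ is such a manifold, with first homology $H(K)/(t^n-1)H(K)$. An element $\xi\in A(K)^*$ gives a map $H(K)\to\Omega$. As $H(K)$ is finitely presented, this is a germ of characters $\chi_n$ of $H_1(\Sigma_n(K))$. Define $\sA(K)=(A(K),g_K,f_K)$ by
\[
g_K(x)=\rho(K,x)-\rho(K,0),\qquad f_K(\xi)=\big(d(\Sigma_n(K),\chi_n)-d(\Sigma_n(K),0)\big)_n .
\]
This is a triple: scaling $x$ changes $\varphi_x$ by an automorphism of the target, and $d$ is invariant under conjugation.

\begin{prop}\label{prop:hom}
The map $K\mapsto[\sA(K)]$ is a homomorphism $\cC\to\cW$, and it vanishes on $\mathcal N$.
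\end{prop}

\begin{proof}
Both functions are additive under connected sum, so we must show that slice knots give metabolic triples. Let $W$ be a slice disk exterior, and let $P$ be the kernel of $A(K)\to H_1(W;\Q[t^{\pm1}])$. Then $g_K|_P=0$ by (R1). Any $\xi\in P^\circ$ extends to the $\lambda$-primary part of $H_1(W;\Q[t^{\pm1}])$, and so gives a germ of characters of $H_1(W;\Lambda)/(t^n-1)$. This group is the first homology of the $n$-fold cover of $D^4$ branched along the disk, which is a $\Z/2\Z$-homology ball. Thus $\chi_n$ extends over that ball for large $n$, and $f_K(\xi)=0$.

The Alexander polynomial of a fibered knot is monic. That of a thin knot has coefficients of weakly alternating signs, so it has no negative real root. Neither is divisible by $\lambda$, and so $A(K)=0$ for these knots.
\end{proof}

\section{Estimates for correction terms}\label{sec:estimates}

\subsection{A model}
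Let $b$ be the closure of the $3$-braid $\sigma_1\sigma_2$, and let $a$ be its axis. Both are unknots, and $\lk(a,b)=3$. Let $Y_0$ be the zero-surgery on $a\cup b$, and let $\eta_0$ be a meridian of $b$ with framing zero. Three parallel longitudes of $\eta_0$ bound a surface $G_0$ in its exterior. Dotting $b$ gives a $\Z/2\Z$-homology ball $W_0$ with boundary $Y_0$, and $H_1(W_0)=\Z/3\Z$ is generated by $\eta_0$. Let $\omega$ be the character with $\omega(\eta_0)=1/3$.

Infecting $Y_0$ along $\eta_0$ by a knot $D$ gives the zero-surgery $Y_0(D)$ on $a\cup(b\#D)$. Dotting $a$ shows that $d(Y_0(D),0)=0$. Put
\[
F(D)=d(Y_0(D),\omega)=d(Y_0(D),-\omega).
\]

\begin{lem}\label{lem:model}
For every even $k>0$ there is a reversible knot $D$ with Alexander polynomial one and $F(D)\geq k$.
\end{lem}

\begin{proof}
Let $X$ be the $2$-handlebody on $a$, $b\#D$ and a meridian $c$ of $a$, with framings $0,0,k$. A slam dunk and a Rolfsen twist show that $X$ is the connected sum of $S^2\times S^2$ with the trace of $9k$-surgery on $T\#D$, where $T=T_{3,3k+1}$. The homology of the trace is generated by $b-3c+3ka$.

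Let $\ft$ be the spin$^c$ structure whose first Chern class takes the values $2,0,0$ on $a,b,c$. On $Y_0(D)$ it restricts to the structure of $\pm\omega$. Its Chern class takes the value $6k$ on the generator above, so the surgery formula \cite[Proposition~1.6]{NWcosmetic} gives
\[
d(\partial X,\ft)=k-\tfrac14-2V_{3k/2}(T\#D).
\]
The handle $c$ is a cobordism from $Y_0(D)$ to $\partial X$. Its rational second homology is generated by $3c-b$, which has square $9k>0$ and on which $c_1(\ft)$ vanishes. The inequality of \cite{OSabs} for the reversed cobordism gives
\[
F(D)\geq d(\partial X,\ft)+\tfrac14\geq k-2V_0(T\#D).
\]

Let $\gamma$ be the genus of $T$, and let $-D$ be the connected sum of $2\gamma$ untwisted positive Whitehead doubles of the right-handed trefoil. By \cite[Proposition~6.1]{HKL}, up to an acyclic summand $\CFK(-D)$ is the staircase of $T_{2,4\gamma+1}$. This has cycles $x_i$ at filtration level $(i,2\gamma-i)$, and generators $y_i$ at $(i,2\gamma-i+1)$ with $\partial y_i=x_{i-1}+x_i$.

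The staircase of $T$ lies in $[0,\gamma]^2$. Its ends $e$ at $(0,\gamma)$ and $e'$ at $(\gamma,0)$ are generating cycles, and $e+e'=\partial y$ for a chain $y$ in the staircase. Send $x_i$ to $e$ for $i\leq\gamma$ and to $e'$ for $i>\gamma$. Send $y_{\gamma+1}$ to $y$ and the other $y_i$ to $0$. This defines a filtered, grading preserving quasi-isomorphism $\CFK(-D)\to\CFK(T)$. It is a generating cycle of $\CFK(T\#D)$ of degree zero and filtration level at most $(0,0)$. Hence $V_0(T\#D)=0$.
\end{proof}

\subsection{Infection}
Let $\eta_1,\dots,\eta_r$ be an unlink disjoint from a knot $R$, with $\lk(\eta_l,R)=0$. Consider the infinite cyclic cover of the exterior of $R\cup\eta_1\cup\dots\cup\eta_r$ given by linking with $R$. We call the link \emph{isotropic} if $\lambda$ annihilates the lifted longitude of every $\eta_l$ in the first homology of this cover.

\begin{prop}\label{prop:infection}
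Let $R$ be a slice knot with slice disk exterior $W$, let $\eta_1,\dots,\eta_r$ be isotropic, and fix signs $\epsilon_l$. For a reversible knot $D$, let $K$ be obtained by infecting $R$ along each $\eta_l$ by $\epsilon_lD$. There is a constant $C$, independent of $D$ and $n$, such that
\[
\Big|\,d(\Sigma_n(K),\chi)-nF(D)\sum_{l:\ \chi(\eta_l)\neq0}\epsilon_l\,\Big|\leq Cn
\]
for all large $n$ and all characters $\chi$ of $H_1(W;\Lambda)$ with $3\chi=0$ and $\chi(tx)=-\chi(x)$.
\end{prop}

\begin{proof}
Let $W_n$ be the $n$-fold cover of $D^4$ branched along the slice disk. It is a $\Z/2\Z$-homology ball over which $\chi$ extends. The manifold $\Sigma_n(K)$ is obtained by infecting $\partial W_n$ along the framed lifts $\gamma_1,\dots,\gamma_{rn}$ of the $\eta_l$, by knots $D_i=\pm D$.

For each $i$ take a copy of $W_0$, with its orientation reversed if $D_i$ comes from a sign $\epsilon_l=-1$. Let $\gamma_i'$ be its copy of $\eta_0$, and give it the character with value $\chi(\gamma_i)$ on $\gamma_i'$. Let $(W',\chi')$ be the boundary connected sum of these copies, and let $Y'$ be the result of infecting $\partial W'$ along each $\gamma_i'$ by $D_i$. The second term in the statement is $d(Y',\chi')$.

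Form $X$ from $W_n$, $-W'$ and the products $M_{D_i}\times[0,1]$. Glue the surgery solid torus of $M_{D_i}\times\{1\}$ to a neighbourhood of $\gamma_i$, and that of $M_{D_i}\times\{0\}$ to a neighbourhood of $\gamma_i'$, respecting framings. Then $\partial X=\Sigma_n(K)\sqcup-Y'$, and the Mayer--Vietoris sequence gives $b_2(X)=2rn$.

The characters extend over $X$, and we claim that the spin structures do too. Since $\lambda\equiv1\pmod 2$, the longitude of $\gamma_i$ has odd order in the homology of the link exterior, and the same holds for $\gamma_i'$. An odd number of parallel longitudes therefore bounds a spin surface, so in both cases the longitude, framed by its torus, is spin null-bordant. The two solid tori thus carry the same spin structure, and it extends over $M_{D_i}$. We obtain a spin$^c$ structure on $X$ with torsion Chern class, which restricts to the structures of $\chi$ and $\chi'$.

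Next we find surfaces in $X$ that do not depend on $D$. Let $Z\subset X$ be the closed three-manifold formed by the two link exteriors and the products of the gluing tori with $[0,1]$. By isotropy, $\lambda$ times a lifted longitude of $\eta_l$ bounds a fixed compact surface $G_l$ in the infinite cyclic cover. For large $n$ each translate of $G_l$ embeds in the exterior of the $\gamma_i$. Take three parallel copies of such a translate, and close them up in $Z$ with parallel copies of the surfaces $\pm G_0$. This gives $rn$ closed oriented surfaces of bounded topological type.

Push these surfaces to different levels of a collar of $Z$, and make each one connected by tubes. We get disjoint surfaces $S_1,\dots,S_{rn}\subset X$ of square zero, whose genera are bounded independently of $D$ and $n$. They are rationally independent. Indeed, the Mayer--Vietoris boundary map sends them, on the side of $W_n$, to the translates of the $3\lambda\eta_l$, and $\lambda$ is invertible in $\Q[t]/(t^n-1)$.

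The intersection form of $X$ is nondegenerate of rank $2rn$, so the $S_i$ span their own orthogonal complement. Hence the exterior of the $S_i$ has zero intersection form. After drilling out arcs, its boundary becomes
\[
Y=\Sigma_n(K)\,\#-Y'\,\#\,(S^1\times S_1)\,\#\cdots\#\,(S^1\times S_{rn}).
\]
Behrens and Golla define a twisted correction term $\underline d$ for torsion spin$^c$ structures, which is additive and equals $d$ on rational homology spheres. They prove that $c_1^2+b_2^-\leq4\underline d(Y)+2b_1(Y)$ for any negative semidefinite filling of $Y$ \cite[Theorem~1.1 and Section~3]{BG}. Applying this with both orientations gives
\[
|d(\Sigma_n(K),\chi)-d(Y',\chi')|\leq\sum_i\Big(\underline d(S^1\times S_i)+\tfrac12b_1(S^1\times S_i)\Big).
\]
Each term on the right depends only on the genus of $S_i$, so the sum is at most $Cn$.
\end{proof}

\subsection{Changing the character}
Proposition~\ref{prop:infection} concerns characters of order $3$, whereas $f_K$ only sees large primes. The next two lemmas bridge this gap. Write $\|\theta\|$ for the distance from $\theta\in\Q/\Z$ to $0$.

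We use the following observation twice. If a square matrix over $\Lambda$ is invertible on the unit circle, then its inverse has summable Laurent coefficients. Hence the inverses of its reductions modulo $t^n-1$ have uniformly bounded $\ell^1$ operator norms.

\begin{lem}\label{lem:lipschitz}
Suppose that the Alexander polynomial of $K$ has no root on the unit circle, and let $e_1,\dots,e_q$ generate $H(K)$. There is a constant $C_K$ such that for all large $n$ and all characters $\chi,\chi'$ of $H_1(\Sigma_n(K))$,
\[
|d(\Sigma_n(K),\chi'+\chi)-d(\Sigma_n(K),\chi')|\leq C_K\sum_{l=1}^q\sum_{i=0}^{n-1}\|\chi(t^ie_l)\| .
\]
\end{lem}

\begin{proof}
Present $K$ as an unknot in the complement of a surgery link whose components have linking number zero with it. The equivariant linking matrix $Q(t)$ presents $H(K)$, with the meridians as generators. We may take these as the $e_l$, since changing generators only changes $C_K$. The manifold $\Sigma_n(K)$ is surgery on the lifted link $\widetilde L\subset S^3$. Its linking matrix $Q_n$ is the reduction of $Q(t)$, so $Q_n$ and $Q_n^{-1}$ have bounded $\ell^1$ operator norms.

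Let $\gamma$ be a meridian of a component of $\widetilde L$. Let $u\in H^1(\Sigma_n(K)\setminus\gamma;\Q)$ be the class with value $1$ on the meridian of $\gamma$. Its values on the meridians of $\widetilde L$ form, up to sign, a column of $Q_n^{-1}$. For large $n$ the components of $\widetilde L$ bound translates of finitely many fixed Seifert surfaces, each meeting $\widetilde L\cup\gamma$ in a bounded number of points. So the restriction of $u$ to the exterior of $\widetilde L\cup\gamma$ has bounded Thurston norm. Capping off along the surgery slopes shows that the Thurston norm $x(u)$ is bounded too.

The rational genus bound of Ni and Wu \cite[Theorem~1.1]{NWgenus}, applied to a norm minimizing surface, says that
\[
|d(\Sigma_n(K),\s+PD[\gamma])-d(\Sigma_n(K),\s)|\leq1+x(u)\quad\text{for all }\s .
\]
Finally, lift the values of $\chi$ on the meridians to a vector $\theta$ with entries in $[-\frac12,\frac12]$. Up to sign, the Bockstein of $\chi$ is dual to the combination of meridians with coefficient vector $Q_n\theta$. This is an integer vector whose $\ell^1$-norm is at most a constant times that of $\theta$. Apply the last inequality once for each of these meridians.
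\end{proof}

The second lemma is a form of the closing lemma of hyperbolic dynamics.

\begin{lem}\label{lem:closing}
Let $\psi$ be a character of $\cO$. There are characters $\psi_n$ of $\cO/(t^n-1)$ such that each prime divides the order of only finitely many $\psi_n$, and
\[
\sum_{i=0}^{n-1}\|\psi_n(t^iv)-\psi(t^iv)\|=o(n)\qquad\text{for every }v\in\cO .
\]
\end{lem}

\begin{proof}
It suffices to treat $v=1$. For each prime $p$, the $p$-part of the finite group $\cO/(t^n-1)$ is bounded independently of $n$. For $p=2$ this holds because $\cO/2\cO=0$. For odd $p$, the equation $t^n=-1$ in a residue field of the finite ring $\cO/p\cO$ forces $t$ to have order $2n$ there. So $t^n+1$ is a unit in $\cO/p\cO$ for large $n$, and the $p$-part does not change when $n$ is doubled.

Given $B$, let $e=e(B)\geq1$ annihilate all these $p$-parts with $p\leq B$. As $\cO$ is torsion-free, $\psi=e\psi'$ for some character $\psi'$. Lift the values $\psi'(t^i)$, $0\leq i<n$, to a rational vector $a=(a_i)_{i\in\Z/n\Z}$. The vector $\lambda a$, with entries $2a_{i+2}+2a_{i+1}-3a_i$, is integral except in two places. So it lies within $\ell^1$-distance $1$ of an integer vector $b$.

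The vector $\lambda^{-1}b$ defines a character $\psi''$ of $\cO/(t^n-1)$, and its $\ell^1$-distance from $a$ is at most an absolute constant $C'$. The order of $\psi_n=e\psi''$ has no prime factor $p\leq B$, and the sum in the statement is at most $C'e$. Now let $B$ tend to infinity with $n$, so slowly that $e(B)=o(n)$.
\end{proof}

\section{Some independence results}\label{sec:independence}

\subsection{The knots}
Take a disk with four bands whose cores $a_1,a_2,b_1,b_2$ form a symplectic basis. Arrange that $a_1\cup a_2$ and $b_1\cup b_2$ are unlinks with surface framing zero, and that
\[
\lk(a_i^+,b_j)=B_{ji},\qquad\lk(a_i^-,b_j)=B_{ji}-\delta_{ij},\qquad B=\begin{pmatrix}0&-2\\1&6\end{pmatrix}.
\]
Such a surface is obtained from the standard genus two surface of the unknot by changing crossings between $a$-bands and $b$-bands. Let $R$ be its boundary, and let $\alpha_i$ and $\beta_i$ be the meridians of the bands $a_i$ and $b_i$. The relations $ta_i^+=a_i^-$ in $H(R)$ read
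\begin{equation}\label{eq:relations}
\beta_1=(1-t)\beta_2,\qquad\beta_2=(1-t)(6\beta_2-2\beta_1).
\end{equation}
We have $1-6(1-t)+2(1-t)^2=\lambda$, and $1-t$ is a unit of $\cO$. So the $\beta_i$ span a summand $H_\beta\cong\cO$ generated by $\beta_1$. Similarly, the $\alpha_i$ span a complementary summand $H_\alpha\cong\Lambda/(\lambda(t^{-1}))$, in which $\alpha_1\neq0$. Cutting the $a$-bands gives a ribbon disk whose exterior has Alexander module $H(R)/H_\alpha$. Cutting the $b$-bands gives one with module $H(R)/H_\beta$.

Let $R_j$ be obtained by tying the connected sum of $j$ left-handed trefoils into the band $a_1$. This connected sum has $\rho_0=c_j:=4j/3$. The first ribbon disk persists for $R_j$. We have $A(R_j)=H_\beta\otimes\Q$, and $B\ell(\alpha_1,x)\neq0$ for each nonzero $x$ in this module. By (R1) for the second disk of $R$, together with (R2),
\[
g_{R_j}(x)=c_j\qquad(x\neq0).
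\]

Let $\kappa(x)=-x$ on $S^3=\R^3\cup\{\infty\}$. Tie $R_j$ into the positive half of a coordinate axis, and its image under $\kappa$ into the negative half. This gives a $\kappa$-invariant diagram of $R_j'=R_j\#-R_j$, and $\kappa$ reverses the orientations of both $S^3$ and the knot. It rotates a meridian about the origin by half a turn, so it has a lift $\tilde\kappa$ to the infinite cyclic cover with $\tilde\kappa^2=t$.

For $R_j'$ we write $H_\beta=\cO\beta_1\oplus\cO\tilde\kappa\beta_1$. It is the Alexander module of the exterior of the boundary sum of the first ribbon disk and its mirror image. In these coordinates,
\begin{equation}\label{eq:gL}
g_{R_j'}(x_1,x_2)=c_j\big([x_1\neq0]-[x_2\neq0]\big),
\end{equation}
where a bracket equals $1$ if its condition holds and $0$ otherwise.

Take three disjoint parallel copies $\beta,\beta',\beta''$ of $\beta_1$, bounding disjoint small disks. Put $\eta_1=\beta$, and let $\eta_2$ be a band sum of $\beta'$ and $\kappa\beta''$. We choose the band to be disjoint from the knot, from its own image under $\kappa$, and, except at its ends, from the six disks.

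\begin{lem}\label{lem:isotropic}
The curve $\beta$ is isotropic for $R_j$, and the link $\eta_1,\kappa\eta_1,\eta_2,\kappa\eta_2$ is isotropic for $R_j'$. Give these curves the signs $+$ and $+,-,+,-$, respectively. In both cases, every nonzero character $\chi$ of $H_\beta/(t+1)H_\beta$ satisfies $\sum_{\chi(\eta)\neq0}\epsilon(\eta)=\pm1$.
\end{lem}

\begin{proof}
The curves bound disjoint disks, so they form an unlink. The $a_i$ have linking number zero with all copies of $\beta_1$ and $\kappa\beta_1$. So the relations \eqref{eq:relations} hold for further parallel copies of the $\beta_i$ already in the cover of the complement of the chosen copies. There $\lambda$ annihilates a further copy of $\beta_1$, and by symmetry one of $\kappa\beta_1$.

A $2$-chain exhibiting such a relation has intersection number zero with the boundary of each lifted band, because its own boundary misses the band. Hence it has intersection number zero with each lift of our curves, and the relation holds in their complement. Each longitude is homologous there to a sum of lifts of such further copies. This proves isotropy.

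We have $\cO/(t+1)=\Z/3\Z$, so the last claim is clear for $R_j$. For $R_j'$ we have $H_\beta/(t+1)H_\beta=(\Z/3\Z)^2$, on which $\tilde\kappa^2=-1$. The four curves therefore represent, up to sign and order, the classes $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$. A nonzero character vanishes on exactly one of these.
\end{proof}

For each $j$, let $C$ be a constant for which Proposition~\ref{prop:infection} holds in both cases of Lemma~\ref{lem:isotropic}. By Lemma~\ref{lem:model} we can choose $D$ with Alexander polynomial one and $F(D)\geq2C+1$. Let $K_j$ and $L_j$ be the knots obtained from $R_j$ and $R_j'$ by the corresponding infections with $\pm D$.

Since $D$ is topologically slice and the patterns are ribbon, $K_j$ and $L_j$ are topologically slice. The involution $\kappa$ extends over the infections that define $L_j$. So $L_j$ is negative amphichiral, and $2[L_j]=0$ in $\cC$. As $\rho_0(D)=0$, we have $g_{K_j}=g_{R_j}$ and $g_{L_j}=g_{R_j'}$.

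\begin{lem}\label{lem:nonzero}
Let $K=K_j$ or $L_j$, and let $S\subsetneq A(K)$ be a submodule. Then $f_K$ does not vanish identically on $S^\circ$.
\end{lem}

\begin{proof}
Since $A(K)=H_\beta\otimes\Q$, there is a nonzero $\cO$-linear map $\ell\colon H_\beta\to\cO$ whose rational extension kills $S$. Extend it by zero on the complementary summand of $H(K)$. Its image $I$ is a nonzero ideal of the domain $\cO$, so $I\neq(t+1)I$ by Nakayama's lemma.

Choose a nonzero character of $I/(t+1)I$, and extend it from $I$ to a character $\psi$ of $\cO$. Then $\chi=\psi\ell$ is a nonzero character of $H_\beta/(t+1)H_\beta$. Apply Proposition~\ref{prop:infection} to $\chi$ and to the trivial character. By Lemma~\ref{lem:isotropic}, for large $n$ we get
\[
|d(\Sigma_n(K),\chi)-d(\Sigma_n(K),0)|\geq n\,(F(D)-2C)\geq n .
\]

Let $\psi_n$ be given by Lemma~\ref{lem:closing}. The germ $\chi_n=\psi_n\ell$ is an element $\xi\in S^\circ$. The Alexander polynomial of $K$ is a power of $\lambda(t)\lambda(t^{-1})$, so Lemma~\ref{lem:lipschitz} applies and gives
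\[
d(\Sigma_n(K),\chi_n)=d(\Sigma_n(K),\chi)+o(n).
\]
Hence $f_K(\xi)\neq0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fibered}]
We first show that $\sA(K_j)$ and $\sA(L_j)$ are minimal. Let $N\subset S$ be a reduction. Then $f$ vanishes on $S^\circ$, so $S=A$ by Lemma~\ref{lem:nonzero}. Thus $g$ is $N$-invariant on all of $A$. For $K_j$ this forces $N=0$.

For $L_j$, suppose that $0\neq y\in N$. Then $g(y)=0$, so both coordinates of $y$ are nonzero by \eqref{eq:gL}. For $x_1\neq0,-y_1$ we get $g((x_1,0)+y)=0$ while $g(x_1,0)=c_j$. This contradicts invariance, so again $N=0$.

The triple $\sA(K_j)$ has length one, so it is simple. It is not isomorphic to its negative, because $g=c_j>0$ away from $0$.

Suppose that $\sA(L_j)=\sE\oplus\sE'$ with both summands of length one. These are minimal, hence simple. By \eqref{eq:gL}, on each of them $g$ is constant away from $0$, and by minimality the constant is nonzero. So neither summand is isomorphic to its negative. Since $2[\sA(L_j)]=0$, Proposition~\ref{prop:witt} forces $\sE'\cong-\sE$. Then $\sA(L_j)$ is metabolic, contradicting minimality. Hence $\sA(L_j)$ is simple, and it generates a $\Z/2\Z$ summand of $\cW$.

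The length and the number $\max|g|=c_j$ distinguish all these triples from one another and from one another's negatives. By Proposition~\ref{prop:witt} they generate distinct cyclic summands of $\cW$. Projecting to those summands and using Proposition~\ref{prop:hom}, we obtain a homomorphism
\[
(\Psi,\Psi')\colon\cC/\mathcal N\to\Z^\infty\oplus(\Z/2\Z)^\infty
\]
which sends the $K_i$ and $L_j$ to the standard generators. It splits because $2[L_j]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (H1), (H3) and Theorem~\ref{thm:vanishing}, the maps $\phi_i\circ h$ define a homomorphism $\Phi\colon\cC/(\cA+\QA)\to\Z^\infty$. It sends the $P_i$ to a basis, and it vanishes on the torsion classes $L_j$.

Since $\cA+\QA\subset\mathcal N$, the homomorphism $\Psi'$ is also defined on this quotient. It sends the $L_j$ to a basis of $(\Z/2\Z)^\infty$, and it vanishes on the $P_i$ because $A(P_i)=0$. Therefore
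\[
(\Phi,\Psi')\colon\cC/(\cA+\QA)\to\Z^\infty\oplus(\Z/2\Z)^\infty
\]
restricts to an isomorphism on the subgroup generated by the $P_i$ and the $L_j$. That subgroup is the required direct summand.
\end{proof}

\end{document}
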